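\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\res}{\mathrm{res}_W}
\newcommand{\vol}{\mathrm{vol}_W}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}[\Rr(W)]}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
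\numberwithin{equation}{section}

\title[Residual volumes]{Residual volumes and sharp convergence rates in exterior isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary compact obstacle in $\R^{n+1}$ we determine the term that follows the isoperimetric residue of Maggi and Novack in the large volume expansion of the exterior isoperimetric profile. This term has order $v^{-1/(n+1)}$, and its coefficient is given by the largest renormalized volume of a maximizer of the residue. We also prove that minimizers differ from a ball by a set of volume $O(\log v)$, with constants depending only on the dimension and on the diameter of the obstacle, and that the residue vanishes exactly on removable obstacles. Smooth uniformly convex examples show that the logarithm is needed when $n\ge2$, and that no general rate holds for the remainder in the expansion or for the convergence to maximizers of the residue.
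\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview} Let $n\ge1$, let $W\subset\R^{n+1}$ be compact, and set $\Om=\R^{n+1}\setminus W$. This paper concerns the behavior for large $v$ of the {\bf exterior isoperimetric profile}
\[
\psi_W(v)=\inf\big\{P(E;\Om):E\subset\Om\,,\ |E|=v\big\}
\]
and of the family $\Min[\psi_W(v)]$ of its minimizers. We write $B_r(x)$ and $B^{(v)}(x)$ for the balls centered at $x$ with radius $r$ and with volume $v$, omitting $x$ if $x=0$. The unit ball of $\R^m$ has volume $\om_m$, and throughout the paper
\[
\rho=(v/\om_{n+1})^{1/(n+1)}
\]
is the radius of $B^{(v)}$.

Maggi and Novack \cite[Theorem 1.6]{MN} proved that minimizers exist for every $v$, and described them in terms of a number $\Rr(W)\ge0$, the isoperimetric residue of $W$. This number is the value of a Plateau-type problem, which we recall in section \ref{sub volumes}. Assuming $\Rr(W)>0$, they showed that
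\begin{equation}\label{MN results}
\lim_{v\to\infty}\psi_W(v)-P(B^{(v)})=-\Rr(W)\,,\qquad
\min_x\frac{|E_v\Delta B^{(v)}(x)|}{v}\le\frac{C(W)}{v^{1/[2(n+1)]}}\,,
\end{equation}
for $E_v\in\Min[\psi_W(v)]$ and $v$ large. (Their argument in fact gives the exponent $n/[2(n+1)]$.) They also showed that near the obstacle $E_v$ approaches a maximizer $F$ of the residue, and that the descriptions of $\pa E_v$ as a graph over $\pa F$ and over a sphere overlap. In \cite[Remark 1.8]{MN} they ask for rates in three convergences: that of the energy, that of $\pa E_v$ to a sphere, and that of $\pa E_v$ to $\pa F$. The later paper \cite{FMMN} studies residues of unbounded convex obstacles. We are not aware of any improvement of \eqref{MN results} for general compact obstacles.

Here we answer these three questions, in every dimension and without assuming $\Rr(W)>0$. For the energy we find the next term of the expansion,
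\begin{equation}\label{expansion}
\psi_W(v)=P(B^{(v)})-\Rr(W)-\frac{n}{\rho}\,\V(W)+o\Big(\frac1\rho\Big)\,,
\end{equation}
where $\V(W)$ is a new quantity, the {\bf residual volume} of $W$. For the distance from a ball we obtain
\begin{equation}\label{log rate}
\min_x\frac{|E_v\Delta B^{(v)}(x)|}{v}\le C\,\frac{\log v}{v}\,,
\end{equation}
which is optimal if $n\ge2$; if $n=1$ the logarithm can be dropped. Finally, the limit $F$ must have the largest residual volume among maximizers, but the convergence of $E_v$ to $F$ can be arbitrarily slow, even for smooth uniformly convex obstacles.

Since the problem is invariant under translations and scaling, from now on we assume that
\[
W\subset\cl B_1\,.
\]
With this normalization {\it the constant $C_0$ in the statements below depends on $n$ only}. Sets of locally finite perimeter are identified up to null sets, and represented so that $\Om\cap\pa E=\Om\cap\cl(\pa^*E)$.

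\subsection{Residual volumes}\label{sub volumes} Given $\nu\in\Sn$ we write points of $\R^{n+1}$ as $x+t\,\nu$ with $x\in\nu^\perp$, and set $\CC_R^\nu=\{|x|<R\}$. Let $\F$ consist of the pairs $(F,\nu)$ such that $F\subset\Om$ has locally finite perimeter in $\Om$ and $\{t<-M\}\subset F\subset\{t<M\}$ for some $M$. The {\bf isoperimetric residue} is
\begin{equation}\label{def res}
\Rr(W)=\sup_{\F}\res\,,\qquad \res(F,\nu)=\lim_{R\to\infty}\om_n\,R^n-P(F;\CC_R^\nu\setminus W)\,.
\end{equation}
This is the definition of \cite{MN}, with competitors oriented as in the proof of \cite[Theorem 1.1]{MN}. That theorem and its proof contain the following facts.

\smallskip
\noindent{\bf (R1)} The function of $R$ in \eqref{def res} is decreasing as soon as $W\subset\CC_R^\nu$. We have $\Hn(W\cap H)\le\Rr(W)\le\om_n$ for every hyperplane $H$, and the family $\Max$ of maximizers is not empty.

\smallskip
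\noindent{\bf (R2)} Let $\Rr(W)>0$ and $(F,\nu)\in\Max$. Then $F$ is a local perimeter minimizer in $\Om$, and $\Om\cap\pa F$ lies in the smallest slab orthogonal to $\nu$ that contains $W$. There are $R>0$, $a\in\R$, and a solution $f$ of the minimal surface equation with $\nabla f\to0$ at infinity, such that
\begin{equation}\label{F graph}
F\setminus\CC_R^\nu=\big\{x+t\,\nu:|x|\ge R\,,\ t<a+f(x)\big\}\,.
\end{equation}
If $n=1$, then $f=0$. If $n\ge2$, then there are $b\in\R$ (with $b=0$ if $n=2$) and $c\in\nu^\perp$ such that
\begin{equation}\label{schoen}
f(x)=b\,|x|^{2-n}+(c\cdot x)\,|x|^{-n}+O(|x|^{-n})\,.
\end{equation}

The expansion \eqref{schoen} goes back to Schoen \cite{Sch}. Our first theorem settles the case $\Rr(W)=0$ and defines $\V(W)$.

\begin{theorem}[Residual volumes]\label{thm volumes}
Let $W\subset\cl B_1$ be compact.

\noindent{\bf (i):} $\Rr(W)=0$ if and only if $W$ is {\bf removable}, in the sense that $|W|=0$ and $P(E;\Om)=P(E)$ whenever $|E|<\infty$. In this case, for every $v>0$, $\psi_W(v)=P(B^{(v)})$ and the minimizers are the balls of volume $v$; and we set $\V(W)=0$.

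\noindent{\bf (ii):} If $\Rr(W)>0$ and $(F,\nu)\in\Max$, then \eqref{F graph} holds with $|f|+|x|\,|\nabla f|=O(|x|^{-n})$, and the limit
\[
\vol(F,\nu)=\lim_{S\to\infty}\int_{\CC_S^\nu}\big(1_F-1_{\{t<a\}}\big)
\]
exists. The maximum
\[
\V(W)=\max\big\{\vol(F,\nu):(F,\nu)\in\Max\big\}
\]
is attained, and $-|W|/2\le\V(W)\le C_0$.
\end{theorem}

\begin{remark}[Zero residue]
It is shown in \cite{MN} that $\Rr(W)=0$ forces $W$ to be purely $\Hn$-unrectifiable, and that the converse holds if $\Hn(W)<\infty$. Statement (i) needs no finiteness assumption. For the relation between removability for $BV$ and for $W^{1,1}$, see \cite{GR}.
\end{remark}

\subsection{Sharp resolution of exterior isoperimetric sets} The next two theorems are our main results.

\begin{theorem}[Energy expansion]\label{thm energy}
Let $W\subset\cl B_1$ be compact.

\noindent{\bf (i):} For every $v>0$,
\begin{equation}\label{uniform energy}
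\big|\psi_W(v)-P(B^{(v)})+\Rr(W)\big|\le C_0/\rho\,.
\end{equation}

\noindent{\bf (ii):} The expansion \eqref{expansion} holds as $v\to\infty$, and its remainder is bounded from above by $C_0/\rho^2$.

\noindent{\bf (iii):} Let $\Rr(W)>0$, $v_j\to\infty$, and $E_j\in\Min[\psi_W(v_j)]$. Then a subsequence of $E_j$ converges in $L^1_{\rm loc}(\R^{n+1})$ to a set $F$ such that, for some $\nu$,
\[
(F,\nu)\in\Max\,,\qquad\vol(F,\nu)=\V(W)\,.
\]
Moreover, the mean curvature of $\Om\cap\pa^*E_j$ is
\begin{equation}\label{curvature}
\frac n{\rho_j}\,\Big(1+\frac{\V(W)+o(1)}{(n+1)\,v_j}\Big)\,.
\end{equation}
\end{theorem}

If $B=B_\la(z)$ and $u:\pa B\to(-\la,\infty)$, we denote by $B[u]$ the region enclosed by the normal graph of $u$, that is,
\[
B[u]=\big\{z+\tau\,(y-z):y\in\pa B\,,\ 0\le\tau<1+u(y)/\la\big\}\,.
\]

\begin{theorem}[Sharp resolution]\label{thm resolution}
Let $W\subset\cl B_1$ be compact, $v>C_0$, and $E\in\Min[\psi_W(v)]$. Then there are a ball $B$, whose boundary has the same mean curvature as $\Om\cap\pa^*E$, and a function $u\in C^\infty(\pa B)$, with the following properties.

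\noindent{\bf (i):} We have $E\setminus B_{C_0}=B[u]\setminus B_{C_0}$, $\big||B|-v\big|\le C_0$, and
\begin{equation}\label{pointwise}
|\nabla^ku(y)|\le\frac{C_0}{(1+|y|)^{n+k}}\,,\qquad\forall y\in\pa B\,,\ k=0,1,2\,.
\end{equation}

\noindent{\bf (ii):} There is a spherical harmonic $Q$ of degree two on $\mathbb S^{n-1}$, with $|Q|\le C_0$, which gives the leading part of $u$ in the sense of \eqref{fine 2} below, and
\begin{equation}\label{asymmetry}
\Big|\min_x|E\Delta B^{(v)}(x)|-\|Q\|_{L^1(\mathbb S^{n-1})}\,\log\rho\Big|\le C_0\,.
\end{equation}
In particular, \eqref{log rate} holds. If $n=1$, then $u=0$ and $Q=0$.
\end{theorem}

Thus a single sphere describes $\pa E$ down to a fixed distance from the obstacle. In \cite{MN} the spherical description is obtained outside a ball whose radius diverges with $v$.

\begin{remark}[Global bounds]
For an arbitrary compact set $W$, \eqref{uniform energy} holds for all $v>0$ with right-hand side $C_0\,({\rm diam}\,W)^{n+1}/\rho$. We do not address the search for a sharp global lower bound for convex obstacles, which is also raised in \cite[Remark 1.8]{MN}.
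\end{remark}

\subsection{Optimality} The order $1/\rho$ in \eqref{uniform energy} is attained, with either sign: $\V(\cl B_1)=-\om_{n+1}/2$ and $\V(\pa B_1)=\om_{n+1}/2$; see section \ref{section examples}. The other conclusions cannot be improved by assuming smoothness or convexity.

\begin{theorem}[Optimality]\label{thm optimal}
{\bf (i):} If $n\ge2$, there are a smooth uniformly convex body $W$ and $c>0$ such that $\min_x|E\Delta B^{(v)}(x)|\ge c\,\log v$ for all large $v$ and all $E\in\Min[\psi_W(v)]$.

\noindent{\bf (ii):} Let $n\ge1$, and let $\kappa(v)>0$ tend to $0$ as $v\to\infty$. There are a smooth uniformly convex body $W\subset\cl B_1$ and $v_k\to\infty$ such that
\[
\psi_W(v_k)\le P(B^{(v_k)})-\Rr(W)-\frac n{\rho_k}\,\V(W)-\frac{\kappa(v_k)}{\rho_k}\,,
\]
and such that $|(E\Delta F)\cap(B_{2R}\setminus B_R)|\ge\kappa(v_k)$ whenever $E\in\Min[\psi_W(v_k)]$, $(F,\nu)\in\Max$, and $1\le R\le k$.
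\end{theorem}

\subsection{A decay estimate on punctured spheres} Outside a fixed ball, $\pa E_v$ is a disk with constant mean curvature. Consider the Jacobi fields of a sphere that are regular away from one pole, and expand them in spherical harmonics around that pole. The modes of degree zero and one are translations, and can be removed by a suitable choice of the sphere. The first remaining mode decays like the $(-n)$-th power of the distance from the pole. Theorem \ref{thm decay} turns this observation into a nonlinear estimate. The estimate is strong enough to propagate graphicality from the far side of $\pa E_v$ towards the obstacle, so that the mesoscale flatness criterion of \cite{MN} is not needed here.

Several tools are borrowed. The area bound \eqref{area bound}, obtained by spherical symmetrization, and the strategy of comparing $E_v$ and $F$ by gluing are from \cite{MN}. Weighted estimates like Lemma \ref{lemma linear} are a standard device in gluing constructions, see e.g.\ \cite{MP}. A related compactness method for minimal hypersurfaces in annuli is developed in \cite{FFS}. The flux and torque integrals of section \ref{section volumes} are classical, see e.g.\ \cite{KKS}.

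\subsection{Organization of the paper} Section \ref{section decay} contains the decay estimate, from which Theorem \ref{thm resolution} is deduced in section \ref{section resolution}. Most of Theorem \ref{thm volumes} is proved in section \ref{section volumes}. The rest of it is proved in section \ref{section energy}, together with Theorem \ref{thm energy}. The examples of Theorem \ref{thm optimal} are constructed in section \ref{section examples}.

\section{A decay estimate for graphs with constant mean curvature}\label{section decay}

Fix $\nu\in\Sn$, and write points of $\Sn$ as $\cos\theta\,\nu+\sin\theta\,\xi$, with $\theta\in[0,\pi]$ and $\xi\in\Sn\cap\nu^\perp\equiv\mathbb S^{n-1}$. Let $U_s=\{\theta>s\}$. We call a function $u$ on $U_s$ {\bf normalized} if $u$ and $\nabla u$ vanish at $-\nu$. We denote by $\bar u(\theta)$ the mean of $u$ with respect to $\xi$, and set
\[
[u]=|u|+\theta\,|\nabla u|+\theta^2\,|\nabla^2u|\,,\qquad\|u\|_{\g,s}=\sup_{U_s}\theta^\g\,|u|\,.
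\]
In this section $C$ depends on $n$ only.

\begin{theorem}[Decay estimate]\label{thm decay}
There is $\sigma=\sigma(n)\in(0,1/8)$ with the following property. Let $s\in(0,1/8)$, and let $u\in C^\infty(U_s)$ be normalized, with $[u]\le\sigma\,\theta$. Assume that $\{(1+u(y))\,y:y\in U_s\}$ has mean curvature $n$. Then there is a spherical harmonic $Q$ of degree two, $|Q|\le C$, such that on $U_{4s}$
\begin{gather}\label{decay 1}
[u]\le C\,s\,(s/\theta)^n\,,\qquad|\bar u|\le C\,s\,(s/\theta)^{n+1/2}\,,\\
\label{decay 2}
\big|s^{-n-1}\,\theta^n\,u-Q(\xi)\big|\le C\,\big((s/\theta)^{1/2}+\theta^2\big)\,.
\end{gather}
If $n=1$, then $u=0$ and $Q=0$.
\end{theorem}

The case $n=1$ follows from uniqueness for ordinary differential equations, so let $n\ge2$. The Jacobi operator $L=\Delta+n$ acts on the coefficient $\phi(\theta)$ of a spherical harmonic of degree $m$ as
\[
L_m\phi=\phi''+(n-1)\cot\theta\,\phi'+\Big(n-\frac{m\,(m+n-2)}{\sin^2\theta}\Big)\,\phi\,.
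\]
If $m\ge2$, the zeroth order coefficient is at most $-n$, so $L_m$ satisfies the maximum principle. A direct computation gives
\begin{equation}\label{barrier}
L_2(\sin^{-\g}\theta)=(\g-n)\,\big\{(\g+2)\,\sin^{-\g-2}\theta-(\g+1)\,\sin^{-\g}\theta\big\}\,.
\end{equation}
Let $\Pi u$ be obtained by projecting each $u(\theta,\cdot)$ onto the spherical harmonics of degree two. Since $\Pi u$ is a weighted average of the compositions of $u$ with the isometries fixing $\nu$, the operator $\Pi$ preserves smoothness, commutes with $L$, and is bounded for $\|\cdot\|_{\g,s}$. It annihilates first order Taylor polynomials at $-\nu$, so $\Pi u$ is always normalized.

\begin{lemma}\label{lemma linear}
Let $s\in(0,1)$, and let $u\in C^2(\cl U_s)$ be normalized. Assume either that $\g=n-1/2$, or that $\g=n+1/2$ and $\Pi u=0$. Then
\[
\|u\|_{\g,s}\le C\,\Big\{\|Lu\|_{\g+2,s}+s^\g\sup_{s<\theta<2s}|u|\Big\}\,.
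\]
\end{lemma}

\begin{proof}
Otherwise there are $s_j$ and $u_j$ such that $\|u_j\|_{\g,s_j}=1$ and the quantity in braces tends to $0$. Choose points, at distance $\theta_j$ from $\nu$, where $\theta^\g|u_j|\ge1/2$. Then $\theta_j\ge2s_j$ for $j$ large. We pass to subsequences freely.

Suppose that $\theta_j\to0$, and let $\ell=\lim s_j/\theta_j\le1/2$. By elliptic estimates, $\theta_j^\g\,u_j(\exp_\nu(\theta_jx))$ converges in $C^1_{\rm loc}(\{|x|>\ell\})$ to a harmonic function $w\ne0$ with $|w|\le|x|^{-\g}$. If $\ell>0$, then $w$ vanishes on $\{\ell<|x|<2\ell\}$, and thus everywhere by analyticity. If $\ell=0$, each spherical harmonic coefficient of $w$ is a combination of integer powers of $|x|$ and of $\log|x|$, and is $O(|x|^{-\g})$ at both $0$ and $\infty$. Since $\g$ is not an integer, $w=0$ again. This is a contradiction.

Hence $\theta_j$ stays away from $0$. Now let $\ell=\lim s_j$. Then $u_j$ converges in $C^1_{\rm loc}(U_\ell)$ to a normalized $w\ne0$, with $Lw=0$ and $|w|\le\theta^{-\g}$. Analyticity excludes $\ell>0$ as before. Let $\phi$ be a coefficient of $w$ of degree $m$. The solutions of $L_m\phi=0$ that are bounded at $\pi$ form a one-dimensional space. For $m=0$ and $m=1$ this space is spanned by $\cos\theta$ and by $\sin\theta$, so $\phi=0$ by the normalization. If $m=2$ and $\g=n+1/2$, then $\phi=0$ by assumption. In all other cases $m\ge2$ and $n+m-2>\g$. The indicial roots of $L_m$ at both endpoints are $m$ and $2-n-m$. Therefore $|\phi|\le C\,\theta^{-\g}$ forces $\phi(0)=\phi(\pi)=0$, and $\phi=0$ by the maximum principle. Thus $w=0$, a contradiction.
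\end{proof}

\begin{proof}[Proof of Theorem \ref{thm decay}]
{\bf Step one:} We estimate $u-\Pi u$. The mean curvature equation has the form
\[
Lu=\mathcal A(u,\nabla u):\nabla^2u+\mathcal B(u,\nabla u)\,,
\]
where $\mathcal A$ and $\mathcal B$ are smooth, $|\mathcal A|\le C(|u|+|\nabla u|)$, and $|\mathcal B|\le C(u^2+|\nabla u|^2)$. For $\sigma$ small we can regard it as a linear homogeneous elliptic equation for $u$, whose coefficients are uniformly Lipschitz at scale $\theta$. By the Schauder estimates, on $U_{2s}$,
\begin{equation}\label{schauder}
[u]\le C\,\sup_{U_{\theta/2}}|u|\,,\qquad|Lu|\le C\,\theta^{-3}\,[u]^2\,.
\end{equation}
Let $X=\|u\|_{n-1/2,s}<\infty$. By \eqref{schauder} and $[u]\le\sigma\theta$ we have $\|Lu\|_{n+3/2,2s}\le C\sigma X$. Lemma \ref{lemma linear} on $U_{2s}$, together with $|u|\le Cs$ on $\{s<\theta<4s\}$, gives $X\le C\sigma X+Cs^{n+1/2}$. For $\sigma$ small we conclude that $X\le Cs^{n+1/2}$, and in particular that $|u|\le Cs$ on $U_s$.

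From now on $\g=n+1/2$. By \eqref{schauder} again, on $U_{2s}$,
\begin{equation}\label{Lu}
|Lu|\le C\,\theta^{-1}(s/\theta)^{2n+1}\le C\,s^{\g+1}\,\theta^{-\g-2}\,.
\end{equation}
Applying Lemma \ref{lemma linear} to $u-\Pi u$ we find
\begin{equation}\label{u minus Pi u}
|u-\Pi u|\le C\,s\,(s/\theta)^{n+1/2}\qquad\mbox{on $U_{2s}$}\,.
\end{equation}
Since $\Pi u$ has zero mean, the estimate for $\bar u$ follows.

\step{two} We estimate $\Pi u$. Let $\phi$ be one of its coefficients in an orthonormal basis. Then $|\phi|\le Cs$, $\phi(\pi)=0$, and, by \eqref{Lu}, $|L_2\phi|\le\mu\,\theta^{-\g-2}$ for $\theta>2s$, with $\mu=Cs^{\g+1}$. By \eqref{barrier}, the function
\[
\Phi=K\,\sin^{-n}\theta-2\,\mu\,\sin^{-\g}\theta
\]
satisfies $L_2\Phi\le-\mu\sin^{-\g-2}\theta\le-|L_2\phi|$. If $K=Cs^{n+1}$ with $C$ large, then $\Phi\ge|\phi|$ at $2s$ and at $\pi-2s$. Hence $|\phi|\le K\sin^{-n}\theta$ on $[2s,\pi-2s]$. On $[\pi/2,\pi]$ we then compare $\pm\phi$ with the constant $K+\mu$. This gives $|\phi|\le Cs^{n+1}\theta^{-n}$ on $[2s,\pi]$. Together with \eqref{u minus Pi u} and \eqref{schauder}, this proves \eqref{decay 1}.

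\step{three} We prove \eqref{decay 2}. Since $L_2(\sin^{-n}\theta)=0$, the function $q=s^{-n-1}\,\phi\,\sin^n\theta$ solves
\[
\big(q'\,\sin^{-n-1}\theta\big)'=s^{-n-1}\,L_2\phi/\sin\theta\,.
\]
By \eqref{decay 1}, $|q|\le C$ and $|q'(\pi/2)|\le C$. Integrating from $\pi/2$ we get $|q'|\le C(\theta^{n+1}+s^{1/2}\theta^{-3/2})$ on $(4s,\pi/2)$. At $\theta_*=s^{1/5}\in(4s,1)$ we have $(s/\theta_*)^{1/2}=\theta_*^2$, and therefore
\[
|q(\theta)-q(\theta_*)|\le C\,\big((s/\theta)^{1/2}+\theta^2\big)\qquad\mbox{on $(4s,\pi/2)$}\,.
\]
Let $Q$ have the numbers $q(\theta_*)$ as coefficients. For $\theta<\pi/2$, \eqref{decay 2} follows from \eqref{u minus Pi u} and $\theta/\sin\theta=1+O(\theta^2)$. For $\theta\ge\pi/2$ it follows from \eqref{decay 1}.
\end{proof}

\section{Resolution of exterior isoperimetric sets by a single sphere}\label{section resolution}

We first prove a more detailed form of Theorem \ref{thm resolution}-(i).

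\begin{theorem}\label{thm fine}
There is $C_0=C_0(n)$ with the following property. If $\rho>C_0$ and $E\in\Min[\psi_W(v)]$, then $\Om\cap\pa^*E$ has mean curvature $n/\la$ with $\rho/2<\la<2\rho$, and there are $B=B_\la(z)$ and $u\in C^\infty(\pa B)$ such that $E\setminus B_{C_0}=B[u]\setminus B_{C_0}$. Moreover, one of the following holds:

\noindent{\bf (a):} $u=0$ and $\pa B\subset\Om\cap\pa E$ (in this case we set $Q=0$);

\noindent{\bf (b):} $z=(a-\la)\,\nu$ with $\nu\in\Sn$ and $|a|\le C_0$, and, in geodesic polar coordinates $(r,\xi)$ on $\pa B$ centered at $a\,\nu$,
\begin{gather}\label{fine 1}
|\nabla^ku|\le C_0\,(1+r)^{-n-k}\quad(k=0,1,2)\,,\qquad|\bar u|\le C_0\,(1+r)^{-n-1/2}\,,\\
\label{fine 2}
|r^n\,u-Q(\xi)|\le C_0\,\big(r^{-1/2}+(r/\la)^2\big)\,,
\end{gather}
for a spherical harmonic $Q$ of degree two with $|Q|\le C_0$. If $n=1$, then $u=0$ and $Q=0$.
\end{theorem}

\begin{proof}
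The conclusion becomes weaker as $C_0$ increases. It is therefore enough to consider compact sets $W_j\subset\cl B_1$, volumes $v_j\to\infty$, and $E_j\in\Min[\psi_{W_j}(v_j)]$, and to prove the conclusion along a subsequence, with a constant independent of $j$. We do not relabel subsequences, and we set $\Om_j=\R^{n+1}\setminus W_j$.

\step{one} We collect some standard facts. Comparison with a distant ball gives $P(E_j;\Om_j)\le P(B^{(v_j)})$, so that $P(E_j\setminus B_2)\le P(B^{(v_j)})+C$. By the quantitative isoperimetric inequality \cite{FMP}, there are $x_j$ such that $(E_j-x_j)/\rho_j\to B_1$ in $L^1$.

After this rescaling, use volume-fixing variations \cite[Theorem 29.14]{Mag} supported in three small, well separated balls centered on $\pa B_1$. For $j$ large, given any set of small diameter, one of the three balls avoids both this set and the rescaled obstacle. As in \cite[Theorem 3.1]{MN}, we thus find $\Lambda,s_0>0$ such that
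\[
P(E_j;\Om_j)\le P(G;\Om_j)+(\Lambda/\rho_j)\,|E_j\Delta G|\qquad\mbox{if $G\subset\Om_j$, ${\rm diam}(E_j\Delta G)<s_0\,\rho_j$}\,.
\]
Hence the density estimates and the compactness and regularity theorems of \cite[Part III]{Mag} apply outside $\cl B_1$. There, $\pa^*E_j$ is an embedded analytic hypersurface with constant mean curvature $h_j$. If $r_j\to\infty$, $r_j\le C\rho_j$, and $E_j/r_j$ converges in $L^1_{\rm loc}$ to a smooth set, then the boundaries converge smoothly, as single graphs, on compact subsets of $\R^{n+1}\setminus\{0\}$.

\step{two} We study intermediate scales. Let $1<r<\rho_j/2$. Spherical symmetrization does not increase the perimeter of $E_j$ outside $\cl B_r$ \cite{CPS}. The symmetrized set has a spherical cap as its trace on $\pa B_r$, and can be completed inside $B_r$ by a half-space at a cost of at most $\om_nr^n$. By the isoperimetric inequality, $P(E_j;\R^{n+1}\setminus\cl B_r)\ge P(B^{(v_j-|B_r|)})-\om_nr^n$. Therefore
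\begin{equation}\label{area bound}
P(E_j;\Om_j\cap B_r)\le\om_n\,r^n+C\,r^{n+1}/\rho_j\,.
\end{equation}
Let $r_j\to\infty$ and $r_j/\rho_j\to0$. A subsequence of $E_j/r_j$ converges to a perimeter minimizer $G$ in $\R^{n+1}\setminus\{0\}$, with $P(G;B_r)\le\om_nr^n$ for all $r$. Since $P(B_\e)\to0$ as $\e\to0$, $G$ minimizes perimeter in $\R^{n+1}$. By the monotonicity formula, $G$ is a cone with density one about each of its boundary points. So either $\pa G=\emptyset$ or $G$ is a half-space.

\step{three} We separate the two alternatives. Let $t_j=\inf\{t>1:\pa E_j\cap\pa B_t=\emptyset\}$.

Suppose that $t_j$ is bounded, and pick $t\in(1,t_j+1)$ with $\pa E_j\cap\pa B_t=\emptyset$. Set $G=E_j\cup B_t$ if $E_j$ contains a neighborhood of $\pa B_t$, and $G=E_j\setminus B_t$ otherwise. Then $P(E_j;\Om_j)=P(E_j;\Om_j\cap B_t)+P(G)$. Keeping $E_j\cap B_t$ fixed, we can replace $G$ with a ball of the same volume, centered at the origin in the first case and far away in the second. By minimality $G$ is a ball, and (a) holds.

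We may thus assume that $t_j\to\infty$. If $r_j\le2t_j$ in step two, then $\pa G$ meets every small sphere centered at the origin, so $\pa G$ is a hyperplane through the origin. By smooth convergence, $\pa E_j$ then meets $\pa B_{r_j}$ for $j$ large. On the other hand, if $t_j<\infty$ there is $r_j\in[t_j,2t_j]$ with $\pa E_j\cap\pa B_{r_j}=\emptyset$. Hence $\liminf t_j/\rho_j>0$. By the density estimates this also gives $|x_j|/\rho_j\to1$. We have proved:

\smallskip
\noindent$(*)$ {\it If $r_j\to\infty$ and $r_j\le C\rho_j$, then a subsequence of $\pa E_j/r_j$ converges, smoothly and as a single graph away from the origin, to a sphere or a hyperplane through the origin. The limit is a hyperplane if $r_j/\rho_j\to0$, and a unit sphere if $r_j=\rho_j$.}
\smallskip

In particular, $\la_j=n/h_j$ satisfies $\la_j/\rho_j\to1$. The density estimates also show that $E_j\subset B_{3\rho_j}$.

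\step{four} We choose the ball and propagate graphicality. Let $p_j$ be a point of $\pa E_j$ farthest from the origin. Rotating $W_j$ and $E_j$, we may assume that $p_j=-|p_j|\,\nu$ for a fixed $\nu$. Set
\[
z_j=p_j+\la_j\,\nu=(a_j-\la_j)\,\nu\,,\qquad a_j=2\la_j-|p_j|=o(\rho_j)\,.
\]
The sphere $\pa B_{\la_j}(z_j)$ is tangent to $\pa E_j$ at $p_j$. Let $s_j$ be the infimum of those $s\ge1/\la_j$ for which there is a normalized $u_j\in C^\infty(U_s)$ with $[u_j]\le\sigma\theta$ and
\[
\big\{z_j+\la_j\,(1+u_j(y))\,y:y\in U_s\big\}\subset\pa^*E_j\setminus\cl B_1\,.
\]
By $(*)$, $s_j\to0$. Two such functions agree near $-\nu$, and thus on their common domain by analyticity. So $u_j$ is defined on $U_{s_j}$, and Theorem \ref{thm decay} applies to it. Let $\Gamma_j$ be the corresponding portion of $\pa E_j$, and let $\tau_j=\la_js_j\ge1$.

We claim that $r_j=\tau_j+|a_j|$ is bounded. If not, we may assume that $r_j\to\infty$ and $a_j/r_j\to a$. Since $r_j/\rho_j\to0$, we may also assume that $\pa E_j/r_j$ converges to a hyperplane $H$ through the origin. The spheres $\pa B_{\la_j}(z_j)/r_j$ converge to $a\nu+\nu^\perp$. By \eqref{decay 1},
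\[
\la_j\,|u_j|\le C\,r_j\,\big(r_j/(\la_j\theta)\big)^n\qquad\mbox{if $\la_j\theta>4r_j$}\,.
\]
In the limit, ${\rm dist}(x+a\nu,H)\le C|x|^{-n}$ for all $x\in\nu^\perp$ with $|x|>4$. Hence $H=a\nu+\nu^\perp$, which forces $a=0$ and $\tau_j/r_j\to1$.

Thus, in $B_4\setminus B_{1/4}$, both $\pa E_j/r_j$ and $\pa B_{\la_j}(z_j)/r_j$ converge smoothly to $\nu^\perp$. It follows that $\pa^*E_j$ contains the graph of a function $\tilde u_j$ on $\{s_j/2<\theta<2s_j\}$ with $[\tilde u_j]=o(1)\,\theta$. As there is only one sheet, $\tilde u_j=u_j$ on $\{s_j<\theta<2s_j\}$. Since $s_j/2\ge1/\la_j$ for $j$ large, this contradicts the definition of $s_j$. The claim is proved.

\step{five} We show that $\pa E_j\setminus\Gamma_j$ is uniformly bounded. Otherwise there are $y_j\in\pa E_j\setminus\Gamma_j$ with $r_j=|y_j|\to\infty$. By step four and \eqref{decay 1}, a subsequence of $\Gamma_j/r_j$ converges in $C^1$, away from the origin, to a whole sphere or hyperplane. This limit is contained in the limit given by $(*)$, so the two coincide. Since $\pa E_j/r_j$ is a single graph near $y_j/r_j$, we get $y_j\in\Gamma_j$ for $j$ large, a contradiction.

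Finally, let $B=B_{\la_j}(z_j)$ and $r=\la_j\theta$. Let $u$ be the product of $\la_ju_j$ and a cut-off function of $r$ that vanishes for $r\le4\tau_j$ and equals $1$ for $r\ge5\tau_j$. Outside a fixed ball, the bounded sets $E_j$ and $B[u]$ have the same boundary, and hence coincide. Since $1\le\tau_j\le C$, \eqref{fine 1} and \eqref{fine 2} follow from \eqref{decay 1} and \eqref{decay 2}, with $Q$ multiplied by $\tau_j^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm resolution}]
Everything is immediate in case (a), so assume (b). Then \eqref{pointwise} follows from \eqref{fine 1}. Moreover,
\[
|E|-|B|=\int_{\pa B}\bar u+O(1)\,,\qquad|E\Delta B|=\int_{\pa B}|u|+O(1)\,.
\]
The first integral is bounded by \eqref{fine 1}, which proves (i). The area element of $\pa B$ is $r^{n-1}(1+O(r^2/\la^2))\,dr\,d\xi$. Integrating \eqref{fine 2} over $1<r<\pi\la$, we find that $G=E\Delta B^{(v)}(z)$ satisfies
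\[
|G|=\|Q\|_{L^1}\,\log\rho+O(1)\,.
\]
It remains to see that moving the center gains only $O(1)$. Let $x$ achieve the minimum in \eqref{asymmetry}, and let $D=B^{(v)}(x)\Delta B^{(v)}(z)$. Then $|D|\le2|G|\le C\log\rho$, so $|x-z|\le1$ for $\rho$ large. The set $D$ is symmetric about $m=(x+z)/2$. Hence the half-space $J=\{y:(y-m)\cdot\nu<0\}$ contains half of its volume, while $|G\cap J|\le C$ by \eqref{fine 1}. Therefore
\[
|E\Delta B^{(v)}(x)|=|G\Delta D|\ge\Big(|G\setminus J|-\frac{|D|}2\Big)+\Big(\frac{|D|}2-|G\cap J|\Big)\ge|G|-C\,.\qedhere
\]
\end{proof}

\section{Properties of residual volumes}\label{section volumes}

\subsection{Obstacles with zero residue}

\begin{lemma}\label{lemma removable}
If $\Rr(W)=0$, then $W$ is removable.
\end{lemma}

\begin{proof}
By (R1) and Fubini's theorem, $|W|=0$. Let $\varphi\in C^\infty(\Om)$ be bounded, with $\nabla\varphi\in L^1(\Om)$. Assume first that $\varphi=0$ outside $B_{S/2}$, for some $S>2$. Given $\nu\in\Sn$, for a.e.\ $t$ the set $F_t=\{y\in\Om:y\cdot\nu+\varphi(y)<t\}$ satisfies $(F_t,\nu)\in\F$, and so
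\[
0\ge\res(F_t,\nu)=\Hn\big(B_S\cap\{y\cdot\nu=t\}\big)-P(F_t;B_S\cap\Om)\,.
\]
By the coarea formula, $\int_{B_S\cap\Om}(|\nu+\nabla\varphi|-1)\ge0$. Replace $\varphi$ with $\pm\e\varphi$, divide by $\e$, and let $\e\to0^+$. As $\nu$ is arbitrary, we find $\int_\Om\nabla\varphi=0$.

For general $\varphi$ we apply this identity to $\zeta\varphi$, with $\zeta\in C^\infty_c(\R^{n+1})$. It says that $\nabla\varphi$ is the distributional gradient of $\varphi$ in all of $\R^{n+1}$. Now let $|E|+P(E;\Om)<\infty$. By \cite[Theorem 3.9]{AFP} and a smooth truncation, there are such functions $\varphi_k$ with $\varphi_k\to1_E$ in $L^1$ and $\int_\Om|\nabla\varphi_k|\to P(E;\Om)$. Lower semicontinuity in $\R^{n+1}$ gives $P(E)\le P(E;\Om)$.
\end{proof}

\subsection{Decay of maximizers} Given $R\ge2$, we say that $(F,\nu)\in\F$ is {\bf $R$-flat} if $\{t<-R\}\subset F\subset\{t<R\}$, and \eqref{F graph} holds for some $a\in\R$ and some $f$ of class $C^1$ with
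\[
|f|+|x|\,|\nabla f|\le R\,|x|^{-n}\,.
\]
We set $A(p)=\sqrt{1+|p|^2}$, and note that $|\nabla A(p)-p|\le|p|^3$.

\begin{lemma}\label{lemma flat}
If $\Rr(W)>0$, then every $(F,\nu)\in\Max$ is $R$-flat for some $R$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$, and move the origin along $\nu$ so that $a=0$. Let $m=\max\{1,n-2\}$. By \eqref{schoen} and interior estimates, $|\nabla^kf|=O(|x|^{-m-k})$, so that $|\Delta f|\le|\nabla f|^2|\nabla^2f|=O(|x|^{-n-2})$. Hence the remainder in \eqref{schoen} has gradient $O(|x|^{-n-1})$, and we only have to prove that $b=0$ and $c=0$.

Let $X$ generate either the translations along $\nu$ or a group of rotations about the origin, and denote these motions by $T_\tau$. Let $\zeta$ be smooth, equal to $0$ on a large ball and to $1$ outside a larger one. For small $\tau$, the flow $\Phi_\tau$ of $\zeta X$ fixes a neighborhood of $W$ and equals $T_\tau$ near infinity. Thus $\Phi_\tau(F)$ is a competitor in \eqref{def res}, whose residual perimeter is computed on the cylinders $T_\tau(\CC_S^\nu)$. By maximality, the first variation of $\pa F\cap\CC_S^\nu$ along $\zeta X$ vanishes for $S$ large. Since $\pa F$ is minimal, this means that
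\[
\int_{\pa F\cap\pa\CC_S^\nu}X\cdot\nu^{\rm co}\,d\mathcal H^{n-1}=0\,,
\]
where $\nu^{\rm co}$ is the outer conormal. The choice $X=\nu$ gives
\[
0=\lim_{S\to\infty}\int_{|x|=S}\frac{\pa_rf}{A(\nabla f)}=(2-n)\,n\,\om_n\,b\,,
\]
so $b=0$. Next take $X(y)=(y\cdot e)\,\nu-(y\cdot\nu)\,e$ with $e\in\nu^\perp$. The nonlinear terms in the integrand are $O(S|\nabla f|^3+|f||\nabla f|^2)$ and do not contribute in the limit. We obtain
\[
0=\lim_{S\to\infty}\int_{|x|=S}(x\cdot e)\,\Big(\pa_rf-\frac f{|x|}\Big)=-n\,\om_n\,c\cdot e\,,
\]
so $c=0$.
\end{proof}

Fix a smooth radial function $\eta$, depending only on $R$, with $\eta=0$ for $|x|\le2R$ and $\eta=1$ for $|x|\ge3R$. Set $\phi=\eta\,|x|^2/(2n)$. For an $R$-flat pair we define
\[
\I(F,\nu)=\int_{\CC_R^\nu}\big(1_F-1_{\{t<a\}}\big)+\int_{|x|>R}\Big\{f\,(1-\Delta\phi)+\big(\nabla A(\nabla f)-\nabla f\big)\cdot\nabla\phi\Big\}\,.
\]
Since $\Delta\phi=1$ for $|x|\ge3R$, the last integrand is bounded by $C(n,R)\,|x|^{-3n-2}$. Hence $|\I|\le C(n,R)$, and we can pass to the limit in $\I$ by dominated convergence.

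\begin{lemma}\label{lemma vol}
If $(F,\nu)\in\Max$ is $R$-flat, then the mean $\bar f(r)$ of $f$ on $\{|x|=r\}$ satisfies $|\bar f(r)|\le C(n,R)\,r^{-3n-2}$. Moreover, $\vol(F,\nu)$ exists and equals $\I(F,\nu)$.
\end{lemma}

\begin{proof}
By the minimal surface equation, the flux of $\nabla A(\nabla f)$ through $\{|x|=r\}$ does not depend on $r$. It is $O(r^{-2})$, so it is zero. Therefore $|\bar f'|\le Cr^{-3n-3}$, which gives the bound on $\bar f$ and the existence of $\vol(F,\nu)$. As $\phi$ is radial, the vanishing of the flux also shows that $\nabla A(\nabla f)\cdot\nabla\phi$ has zero integral on $\{R<|x|<S\}$. For $S>3R$, the integral over this annulus of the term in braces is thus
\[
\int_{R<|x|<S}\big(f-{\rm div}(f\,\nabla\phi)\big)=\int_{R<|x|<S}f\ -\ \om_n\,S^n\,\bar f(S)\,.
\]
We conclude by letting $S\to\infty$.
\end{proof}

\section{The energy expansion}\label{section energy}

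In this section $\la$ is large, $h=n/\la$, and $\ell=\sqrt\la$. For $E\subset\Om$ and a ball $B$ of radius $\la$ we set
\[
\D(E,B)=P(E;\Om)-P(B)-h\,\big(|E|-|B|\big)\,.
\]
If $v=|E|=|B|+O(1)$, Taylor's formula gives
\begin{equation}\label{taylor}
P(E;\Om)-P(B^{(v)})=\D(E,B)+O(\la^{-n-2})\,,\qquad h=n/\rho+O(\la^{-n-2})\,.
\end{equation}

Let $(F,\nu)$ be $R$-flat, with $f=0$ for $|x|\ge\ell$. Let $B=B_\la((a-\la)\nu)$ and $Z=\{|x|<2\ell\,,\,|t|<\la/2\}$. Inside $Z$ we have $B=\{t<a+\beta(x)\}$, where $\beta(x)=\sqrt{\la^2-|x|^2}-\la$. The {\bf bending} of $F$ is the set $E\subset\Om$ that equals $B$ outside $Z$, and equals
\[
\big\{x+(t+\eta(x)\,\beta(x))\,\nu:x+t\,\nu\in F\big\}
\]
inside $Z$. The two definitions match near $\pa Z$. Since $E=F$ near $W$, no regularity of the obstacle is involved. The following computation yields both the upper and the lower bound for $\psi_W$.

\begin{lemma}\label{lemma bending}
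If $\la>C(n,R)$ and $E$ is the bending of $F$, then
\[
\big|\D(E,B)+\res(F,\nu)+h\,\I(F,\nu)\big|\le C(n,R)\,h^2\,.
\]
\end{lemma}

\begin{proof}
Let $p=\nabla f$ and $q=\nabla(\eta\beta)$. On $\{R<|x|<2\ell\}$,
\[
|p|\le C\,|x|^{-n-1}\,,\qquad|q|\le C\,h\,|x|\,,\qquad|q+h\,\nabla\phi|\le C\,h^3\,|x|^3\,.
\]
For $|x|\ge3R$ we have $q=\nabla\beta$. For $|x|\le3R$, both $A(q)$ and $A(\nabla\beta)$ are $1+O(h^2)$. Hence
\begin{align*}
P(E;\Om)-P(B)+\res(F,\nu)&=\int_{R<|x|<2\ell}\big(A(p+q)-A(p)\big)-\int_{|x|<2\ell}\big(A(\nabla\beta)-1\big)\\
&=\int_{R<|x|<2\ell}\big(\nabla A(p)\cdot q+G(p,q)\big)+O(h^2)\,,
\end{align*}
where $G(p,q)=A(p+q)-A(p)-A(q)+1-\nabla A(p)\cdot q$. Both $G$ and $\nabla_qG$ vanish at $q=0$. Since $|\nabla^3A(y)|\le C|y|$, we also have $|\nabla_q^2G|\le C|p|(|p|+|q|)$. Thus $|G|\le C|q|^2|p|(|p|+|q|)$, and
\[
\int_{R<|x|<2\ell}|G|+|p|\,|q+h\nabla\phi|\le C\int_{R<|x|<2\ell}\big(h^2\,|x|^{-2n}+h^3\,|x|^{2-n}\big)\le C\,(h^2+h^3\ell^2)\le C\,h^2\,.
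\]
Consequently,
\[
P(E;\Om)-P(B)=-\res(F,\nu)-h\int_{|x|>R}\nabla A(\nabla f)\cdot\nabla\phi+O(h^2)\,.
\]
The function $(1-\eta)\beta$ is $O(h)$ and is supported in $\{|x|\le3R\}$, so
\begin{equation}\label{bent volume}
|E|-|B|=\int_{\CC_R^\nu}\big(1_F-1_{\{t<a\}}\big)+\int_{|x|>R}f+O(h)\,.
\end{equation}
Finally, $\int_{|x|>R}(f\Delta\phi+\nabla f\cdot\nabla\phi)=0$, because $f\nabla\phi$ has compact support in $\{|x|>R\}$. The last three identities prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm volumes} and \ref{thm energy}]
Until the last step we assume $\Rr(W)>0$. We fix a smooth function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

\step{one} We prove that, if $(F,\nu)\in\Max$ is $R$-flat and $\rho>C(n,R)$, then
\begin{equation}\label{upper}
\psi_W(v)\le P(B^{(v)})-\Rr(W)-\frac n\rho\,\vol(F,\nu)+\frac{C(n,R)}{\rho^2}\,.
\end{equation}
Replace $f$ with $\chi(|x|/\ell)\,f$. After multiplying $R$ by a fixed factor, the new pair is still $R$-flat. The replacement changes $\res$ by $O(\ell^{-n-2})$ and $\I$ by $O(\ell^{-2n-2})$. Both errors are $O(h^2)$ if $n\ge2$, and they vanish if $n=1$, since then $f=0$. By Lemmas \ref{lemma vol} and \ref{lemma bending}, the bending $E_\la$ of the new pair satisfies
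\[
\D(E_\la,B)=-\Rr(W)-h\,\vol(F,\nu)+O(h^2)\,.
\]
By \eqref{bent volume} and the bound on $\bar f$, $|E_\la|=|B|+O(1)$. Since $|E_\la|$ is continuous in $\la$, it takes every value $v>C(n,R)$. Now \eqref{upper} follows from \eqref{taylor}.

\step{two} We prove a lower bound, with constants depending on $n$ only. Let $E\in\Min[\psi_W(v)]$ with $\rho>C(n)$, and let $B$ and $u$ be as in Theorem \ref{thm fine}. In case (a),
\begin{equation}\label{detached}
\psi_W(v)\ge P(B)\ge P(B^{(v)})-C/\rho\,.
\end{equation}
In case (b), let $u'=\chi(2r/\ell)\,u$ and $E'=(E\cap B_{C_0})\cup(B[u']\setminus B_{C_0})$. The quantity $P(B[u])-h|B[u]|$ is the integral over $\pa B$ of
\[
\Big(1+\frac u\la\Big)^{n-1}\sqrt{\Big(1+\frac u\la\Big)^2+|\nabla u|^2}-\frac n{n+1}\Big(1+\frac u\la\Big)^{n+1}=\frac1{n+1}+O\Big(|\nabla u|^2+\frac{u^2}{\la^2}\Big)\,.
\]
Since $u=u'$ for $r\le\ell/4$, \eqref{fine 1} gives $\D(E,B)-\D(E',B)=O(\ell^{-n-2})$. This is $O(h^2)$ if $n\ge2$, while $E=E'$ if $n=1$.

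Let $R=R(n)$ be large. Inside $Z\setminus\CC_R^\nu$, the set $E'$ is a subgraph $\{t<a+\beta+w\}$. Indeed, the point of its boundary that corresponds to $x_0+(a+\beta(x_0))\nu\in\pa B$ has horizontal coordinate $x=(1+u'/\la)\,x_0$, and there
\[
w(x)=\sqrt{(\la+u')^2-|x|^2}-\sqrt{\la^2-|x|^2}\,.
\]
By \eqref{fine 1}, $|\nabla^kw|\le C|x|^{-n-k}$ for $k\le2$, and $w=0$ for $|x|\ge\ell$. Thus, for $\la$ large, $E'$ is the bending of an $R$-flat pair $(F_E,\nu)$: the set $F_E$ agrees with $E$ in $Z\cap\CC_R^\nu$, and its graph function is $f=w+(1-\eta)\beta$. By Lemma \ref{lemma bending}, Theorem \ref{thm resolution}-(i), and \eqref{taylor},
\begin{equation}\label{lower}
\psi_W(v)=P(B^{(v)})-\res(F_E,\nu)-\frac n\rho\,\I(F_E,\nu)+O(\rho^{-2})\,,
\end{equation}
where $\res(F_E,\nu)\le\Rr(W)$ and $|\I(F_E,\nu)|\le C(n)$.

\step{three} Let $v_j\to\infty$ and $E_j\in\Min[\psi_W(v_j)]$. By Lemma \ref{lemma flat}, \eqref{upper} applies to every maximizer. Since $\Rr(W)>0$, \eqref{detached} fails for $j$ large, so we are in case (b). Let $(F_j,\nu_j)$, with data $a_j$ and $f_j$, be the pairs built in step two. By \eqref{upper} and \eqref{lower}, $\res(F_j,\nu_j)\to\Rr(W)$.

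Along a subsequence, $\nu_j\to\nu$, $a_j\to a$, and $f_j\to f$ in $C^1_{\rm loc}$, where $\nu_j^\perp$ is identified with $\nu^\perp$ by a small rotation. By \eqref{area bound} we may assume that $E_j\to F$ in $L^1_{\rm loc}(\Om)$, and thus in $L^1_{\rm loc}(\R^{n+1})$. By construction $F_j\to F$ too, and $(F,\nu)$ is $R(n)$-flat. By lower semicontinuity and (R1), for every $S>1$,
\[
\om_nS^n-P(F;\CC_S^\nu\setminus W)\ge\limsup_{j\to\infty}\ \om_nS^n-P(F_j;\CC_S^{\nu_j}\setminus W)\ge\Rr(W)\,.
\]
Hence $(F,\nu)\in\Max$. By dominated convergence and Lemma \ref{lemma vol}, $\I(F_j,\nu_j)\to\vol(F,\nu)$. Now \eqref{lower} gives
\begin{equation}\label{lower limit}
\psi_W(v_j)\ge P(B^{(v_j)})-\Rr(W)-\frac n{\rho_j}\,\big(\vol(F,\nu)+o(1)\big)\,.
\end{equation}
Comparing this with \eqref{upper} for an arbitrary maximizer, we see that $(F,\nu)$ maximizes $\vol$ in $\Max$. Thus $\V(W)$ is attained by an $R(n)$-flat pair, and $|\V(W)|\le C(n)$.

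Let $B^j$ and $Q_j$ be associated with $E_j$ by Theorem \ref{thm fine}. We split $|E_j|-|B^j|$ by means of the cone with vertex at the center of $B^j$ over the cap $\{r<S\}$, for $S$ large. By \eqref{fine 1}, the contribution from outside the cone is $O(S^{-1/2})$. The contribution from inside converges to $\int_{\CC_S^\nu}(1_F-1_{\{t<a\}})$. Hence $v_j-|B^j|\to\V(W)$, which is \eqref{curvature}. For later use we note that, by \eqref{fine 2},
\begin{equation}\label{no quadrupole}
\mbox{if $Q_j\to0$, then $|f(x)|\le C(n)\,|x|^{-n-1/2}$}\,.
\end{equation}

\step{four} We conclude. The sequence in step three was arbitrary, so Theorem \ref{thm energy}-(iii) holds. Apply \eqref{upper} to the pair found there, for which $R=R(n)$. Together with \eqref{lower limit} this gives \eqref{expansion}, with the upper bound on the remainder for $\rho>C(n)$. Together with \eqref{detached} and \eqref{lower} it gives \eqref{uniform energy} for $\rho>C(n)$. For $\rho\le C(n)$ both bounds follow from $0\le\psi_W(v)\le P(B^{(v)})$.

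If $(F,\nu)$ is a maximizer, then so is $(\Om\setminus F,-\nu)$, and their residual volumes add up to $-|W|$. Hence $\V(W)\ge-|W|/2$. With Lemmas \ref{lemma flat} and \ref{lemma vol}, this completes the proof of Theorem \ref{thm volumes}-(ii).

Finally, if $W$ is removable, then by the isoperimetric theorem $\psi_W(v)=P(B^{(v)})$ for all $v$, and the minimizers are the balls. This is incompatible with $\Rr(W)>0$, by \eqref{upper}. Together with Lemma \ref{lemma removable}, this proves Theorem \ref{thm volumes}-(i), and also Theorem \ref{thm energy} in the case $\Rr(W)=0$.
\end{proof}

\section{Optimality of the rates}\label{section examples}

Given $(F,\nu)\in\F$, let $D$ be the projection of $W$ onto $\nu^\perp$, and let $T=D+\R\,\nu$. By slicing in the direction $\nu$, the integral of $\nu_F\cdot\nu$ over $\pa^*F\cap\CC_S^\nu\setminus T$ is $\om_nS^n-\Hn(D)$ for $S$ large. Here $\nu_F$ is the outer unit normal. Therefore
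\begin{equation}\label{identity}
\res(F,\nu)=\Hn(D)-P(F;T\setminus W)-\frac12\int_{\pa^*F\setminus T}|\nu_F-\nu|^2\,d\Hn\,.
\end{equation}
Suppose that $W\subset\cl B_1$ contains an equator of $\Sn$, and that either $W$ is convex or $W=\pa B_1$. By \eqref{identity}, $\Rr(W)=\om_n$. Moreover, $(F,\nu)$ is a maximizer if and only if $\Sn\cap\nu^\perp\subset W$, $P(F;T\setminus W)=0$, and $\nu_F=\nu$ outside $T$. Set $H_\nu=\{y\cdot\nu<0\}$. For convex $W$ we conclude that
\begin{equation}\label{equators}
\Max=\big\{(H_\nu\setminus W,\nu):\Sn\cap\nu^\perp\subset W\big\}\,,\qquad\vol(H_\nu\setminus W,\nu)=-|W\cap H_\nu|\,.
\end{equation}
For $W=\pa B_1$ the maximizers are $H_\nu\setminus B_1$ and $H_\nu\cup B_1$. This gives the values of $\V$ stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm optimal}-(i)]
We use coordinates $(x,t)\in\R^n\times\R$, and write $e=e_{n+1}$ and $\CC_r=\CC_r^e$. Fix $\delta>0$ so small that
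\[
K=\big\{|x|^2+(t-\delta\,x_1x_2)^2\le1\big\}
\]
is a smooth uniformly convex body in $B_2$. We show that $W_\e=\{(x,\e t):(x,t)\in K\}$ has the required property for $\e$ small. By scaling, the previous results apply to $W_\e$ with constants independent of $\e$. Below, $C$ and $R$ do not depend on $\e$.

Suppose that the property fails along a sequence $\e\to0$. By \eqref{asymmetry} and \eqref{no quadrupole}, each of these $W=W_\e$ has an $R$-flat maximizer $(F,\nu)$ with
\begin{equation}\label{fast}
|f(x)|\le C\,|x|^{-n-1/2}\,.
\end{equation}
Passing to the complement if necessary, we may assume that the angle $\alpha$ between $\nu$ and $e$ is at most $\pi/2$.

\step{one} We prove that $F$ is almost horizontal. Fix $g_0\in C_c^\infty(\R^n)$ equal to $\delta x_1x_2$ on $\{|x|\le1\}$. Testing with $\{t<\e g_0\}\setminus W$ gives $\Rr(W)\ge\om_n-C\e^2$. Since $W\subset\{|x|\le1,|t|\le2\e\}$, we also have $\Hn(D)\le\om_n\cos\alpha+C\e\sin\alpha$. Hence \eqref{identity} implies
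\begin{equation}\label{excess}
\alpha\le C\,\e\,,\qquad\int_{\Om\cap\pa^*F}|\nu_F-\nu|^2\le C\,\e^2\,.
\end{equation}
By (R2), $|y\cdot\nu|\le C\e$ on $\Om\cap\pa F$, and so $|t|\le C\e(1+|x|)$ there. By (R1), $P(F;\CC_S^\nu\setminus W)\le\om_nS^n-\Rr(W)$ whenever $W\subset\CC_S^\nu$. Taking $S=r+C\e$ we find
\begin{equation}\label{thin}
P(F;\CC_r\setminus W)\le C\,(r-1)+C\,\e\,,\qquad\forall r\in(1,2)\,.
\end{equation}

\step{two} We identify the limit of the stretched sets $F^\e=\{(x,t):(x,\e t)\in F\}$. By the regularity theory of perimeter minimizers, over compact subsets of $\{|x|>1\}$ the set $F^\e$ is the subgraph of a function $g_\e$, for $\e$ small. Along a subsequence, $g_\e$ converges smoothly to a harmonic function $g$ with $|g|\le C(1+|x|)$. By \eqref{excess}, \eqref{thin}, and the Cauchy--Schwarz inequality,
\[
P(F^\e;\CC_r\setminus K)\le\int_{\pa^*F\cap\CC_r\setminus W}\Big(1+\frac{|\nu_F-e|}\e\Big)\le C\,\sqrt{r-1+\e}\,,\qquad\forall r\in(1,2)\,.
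\]
So we may assume that $F^\e\to F^0$ in $L^1_{\rm loc}$, where $P(F^0;\CC_2\setminus K)<\infty$ and $P(F^0;(\cl\CC_1)\setminus K)=0$. Consequently, $F^0\cap\CC_1$ is the lower of the two components of $\CC_1\setminus K$, and the inner and outer traces of $F^0$ on $\pa\CC_1$ agree. This means that $g(r\xi)\to\delta\,\xi_1\xi_2$ in $L^1(\mathbb S^{n-1})$ as $r\to1^+$.

The coefficient of $\xi_1\xi_2$ in $g(r\xi)$ is a combination of $r^2$ and $r^{-n}$. Since $g$ grows at most linearly, this coefficient is $\delta\,r^{-n}$.

\step{three} We derive a contradiction from \eqref{fast}. By step one, $|f|\le C\e$. For $|x|>2R$, interior estimates give $|\nabla f|\le C\e/|x|$ and $|\nabla^2f|\le C|x|^{-n-2}$, so that $|\Delta f|\le C\e^2|x|^{-n-4}$. Each coefficient $k(r)$ of degree two of $f$ therefore satisfies
\[
\big|\big(r^{-n-1}(r^nk)'\big)'\big|=\frac1r\,\Big|k''+\frac{n-1}r\,k'-\frac{2n}{r^2}\,k\Big|\le C\,\e^2\,r^{-n-5}\,.
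\]
By flatness and \eqref{fast}, both $r^{-n-1}(r^nk)'$ and $r^nk$ vanish at infinity. Integrating twice, we find $|k(3R)|\le C\e^2$.

Let $\Theta$ be the rotation by the angle $\alpha$ that takes $e$ to $\nu$. Comparing the two graph representations of $\pa F$, and using $\alpha+|\nabla f|\le C\e$, we get
\[
\e\,g_\e(x)=a-x\cdot\nu+f(\Theta x)+O(\e^2)\qquad\mbox{for $|x|=3R$}\,.
\]
Dividing by $\e$ and letting $\e\to0$, we see that $g$ has no component of degree two on $\{|x|=3R\}$. This contradicts step two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm optimal}-(ii)]
If $\varphi\in C^\infty(\Sn)$ is non-negative and small in $C^2$, then
\[
W(\varphi)=\big\{r\,y:y\in\Sn\,,\ 0\le r\le(1-\varphi(y))^{1/(n+1)}\big\}
\]
is a smooth uniformly convex body in $\cl B_1$. Suppose that $\varphi$ vanishes on some equator. By \eqref{equators}, the maximizers correspond to the directions $\nu$ such that $\varphi=0$ on $\Sn\cap\nu^\perp$, and their residual volumes are
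\[
V_\varphi(\nu)=-\frac{\om_{n+1}}2+\frac1{n+1}\int_{\Sn\cap H_\nu}\varphi\,.
\]
Adding an even function to $\varphi$ changes $V_\varphi$ by a constant.

\step{one} We construct a sequence of obstacles. Let $\nu_\infty=e=e_{n+1}$ and $\nu_k=(k\,e-e_1)/\sqrt{k^2+1}$ for $k\ge1$. The union $\Sigma$ of the equators $\Sigma_k=\Sn\cap\nu_k^\perp$, $1\le k\le\infty$, is closed and contains no other equator. Let $\zeta\ge0$ be a smooth even function with zero set $\Sigma$. By adding an even bump supported near $\pm e$, and then multiplying by a small constant, we arrange that $\int_{\Sn\cap H_e}\zeta\,(y_1-y_{n+1})>0$ and that
\[
\varphi_1=\zeta\,(2+y_1-y_{n+1})
\]
is small in $C^2$. The zero set of $\varphi_1$ is $\Sigma$. For $V=V_{\varphi_1}$ we have $V(e)>V(-e)$, and
\[
V(\nu_k)-V(e)=V(-e)-V(-\nu_k)=\frac2{n+1}\int_{\{0<y_{n+1}<y_1/k\}}\zeta\,(y_1-y_{n+1})=:m_k\,.
\]
The numbers $m_k$ are positive and strictly decreasing.

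Choose smooth even functions $\zeta_k\ge0$ that vanish on $\Sigma_j$ for all $j\ne k$, $j\le\infty$, but do not vanish identically on $\Sigma_k$. Set $\varphi_{k+1}=\varphi_k+\e_k\zeta_k$, with $\e_k>0$ to be chosen. The maximizing directions of $W(\varphi_k)$ are $\pm\nu_j$ for $k\le j\le\infty$. Among these, $\nu_k$ is the only one with the largest residual volume.

\step{two} We choose $v_k$ and $\e_k$ inductively. Let $d_k=|(H_{\nu_k}\Delta H_e)\cap(B_2\setminus B_1)|>0$. Once $\varphi_k$ is fixed, Theorem \ref{thm energy} gives $v_k\ge k$ such that $\kappa(v_k)<\min\{m_k,d_k\}/2$ and, for $\varphi=\varphi_k$,
\begin{gather}\label{open 1}
\psi_{W(\varphi)}(v_k)<P(B^{(v_k)})-\om_n-\frac n{\rho_k}\,\Big(V_\varphi(e)+\frac{m_k}2\Big)\,,\\
\label{open 2}
\big|(E\Delta H_{\nu_k})\cap(B_{2k}\setminus B_1)\big|<\frac{d_k}2\,,\qquad\forall E\in\Min[\psi_{W(\varphi)}(v_k)]\,.
\end{gather}
We also take $v_k$ so large that \eqref{uniform energy} rules out \eqref{detached} for every obstacle in $\cl B_1$ with residue $\om_n$. By Theorem \ref{thm fine}, the minimizers of volume $v_k$ for all such obstacles then lie in $B_{3\rho_k}$.

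We claim that \eqref{open 1} and \eqref{open 2} persist for all $\varphi\ge0$ that vanish on $\Sigma_\infty$ and are close enough to $\varphi_k$ in $C^2$. Indeed, the map
\[
r\,y\mapsto\big(r^{n+1}+\varphi(y)-\varphi_k(y)\big)^{1/(n+1)}\,y
\]
takes the complement of $W(\varphi)$ onto that of $W(\varphi_k)$ and preserves volume. It tends to the identity in $C^1$ as $\varphi\to\varphi_k$. Hence $\psi_{W(\varphi)}(v_k)\to\psi_{W(\varphi_k)}(v_k)$. Moreover, along any sequence $\varphi\to\varphi_k$, the images of minimizers form a bounded minimizing sequence for $\psi_{W(\varphi_k)}(v_k)$, which has a subsequence converging in $L^1$ to a minimizer. The claim follows.

We can therefore choose the $\e_k$ so small that $\varphi_k$ converges in $C^\infty$ to a function $\varphi$, small in $C^2$, which satisfies \eqref{open 1} and \eqref{open 2} for every $k$. The only maximizing directions of $W=W(\varphi)$ are $\pm e$, with $\Rr(W)=\om_n$ and $\V(W)=V_\varphi(e)$. So \eqref{open 1} gives the first assertion. If $1\le R\le k$, then $|(H_{\nu_k}\Delta H_{\pm e})\cap(B_{2R}\setminus B_R)|\ge d_k$, and \eqref{open 2} gives the second.
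\end{proof}

\end{document}
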